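\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\F{\mathbf{F}_2}
\newcommand\Z{\mathbf{Z}}
\newcommand\Mod{\mathrm{Mod}_{g,1}}
\newcommand\I{\mathcal{I}_{g,1}}
\newcommand\K{\mathcal{K}_{g,1}}
\newcommand\E{\mathcal{E}}
\renewcommand\bar{\overline}

\title{The Birman-Craggs-Johnson homomorphism and\\
the orbit of one abelian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brendle and Farb used the Birman-Craggs-Johnson homomorphism to find on the
order of $g^4$ independent classes in the second mod $2$ cohomology of the
Torelli group and of the Johnson kernel. We give a short proof of their theorem.
It uses the mapping class group orbit of a single abelian cycle and two
algebraic identities. The two images in question have dimension
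$2g^4+2g^3+O(g^2)$; the leading coefficient $16$ in the original statement has to
be corrected to $2$. Our explicit classes span subspaces of codimension at most
$2g^2+4g-1$ in these images, improving the original bound $4g^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $g\geq 4$, and let $\Sigma_{g,1}$ be a compact oriented surface of genus $g$
whose boundary is a circle. Its mapping class group $\Mod$ acts on
$H_1(\Sigma_{g,1},\Z)$ with kernel the \emph{Torelli group} $\I$. The Dehn
twists about separating curves generate a subgroup $\K<\I$, the \emph{Johnson
kernel}. Homology and cohomology will have coefficients in $\F$ unless others
are shown.

\paragraph{The Birman-Craggs-Johnson homomorphism.}
Write $B_k$ for the space of Boolean polynomials of degree at most $k$ in $2g$
variables. Johnson \cite{Jo1} assembled the Rochlin invariant homomorphisms of
Birman and Craggs \cite{BC} into a homomorphism $\sigma:\I\to B_3$. It carries
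$\K$ onto $B_2$, which has dimension
\[
d=2g^2+g+1 .
\]
To pull classes back from $B_2$ to all of $\I$ one needs a linear projection
$r:B_3\to B_2$, such as deletion of the cubic monomials. We fix any such $r$ and
write $\sigma^*$ for $(r\circ\sigma)^*$. We prove the main theorem of Brendle
and Farb \cite[Theorem 1]{BF} in the following form.

\begin{theorem}\label{main}
Let $g\geq4$. The maps
\[
\sigma^*:H^2(B_2)\to H^2(\I),\qquad
(\sigma|_{\K})^*:H^2(B_2)\to H^2(\K)
\]
both have images of dimension $2g^4+2g^3+O(g^2)$. More precisely, each image
contains an explicit subspace, described in \S\ref{cohomology}, of dimension at
least $\binom d2-(2g^2+4g-1)$ and of codimension at most $2g^2+4g-1<4g^2$.
\end{theorem}

The lower bound is printed in \cite{BF} as $16g^4+O(g^3)$. That figure is false,
because the common domain of the two maps has dimension only
\[
\dim H^2(B_2)=\tbinom{d+1}{2}=2g^4+2g^3+O(g^2).
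\]
(Using $H^2(B_3)$ as the domain does not rescue the statement, since the map to
$H^2(\K)$ still factors through $H^2(B_2)$.) The count of $\wedge^2B_2$ in
\cite[\S3.2]{BF} has the correct coefficient $2$. Thus the $g^4$ and $g^3$ terms
in Theorem~\ref{main} are best possible. The range $g\geq4$ is the one in which
\cite{BF} constructs its classes.

\paragraph{Abelian cycles.}
Like Brendle and Farb, who follow Sakasai \cite{Sa}, we detect cohomology classes
on abelian cycles. The problem is then to find many elements
$\sigma(s)\wedge\sigma(t)\in\wedge^2B_2$ with $s$ and $t$ commuting. In \cite{BF}
this is done by sorting the basis elements that are not ``index-matched'' into
eleven families and drawing curves for each. The index-matched elements need
further configurations of curves.

Here the only configuration is a pair of disjoint one-holed tori. The step that
removes the cases is Lemma~\ref{span}, a spanning statement that holds for
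subspaces of $H_1(\Sigma_{g,1})$ on which the intersection form may be
\emph{degenerate}. Applying it to each factor of a wedge gives all eleven
families at once. Expanding a single wedge then handles the index-matched
elements. The only property of $\sigma$ needed for Theorem~\ref{main} is
Johnson's formula for a separating twist.

\paragraph{Related work.}
The notion of an index match is from \cite{BF}, and special cases of our
Lemma~\ref{exchange} appear in the proof of \cite[Proposition 4]{BF}. For
nondegenerate subspaces, Lemma~\ref{span} amounts to Johnson's equality
$\sigma(\K)=B_2$. The expansion in Lemma~\ref{exchange} is analogous to a
standard manipulation of matrix units in the study of zero product determined
algebras \cite{BGS}. Minahan and Putman \cite{MP} study a rational counterpart of
our span of orthogonal wedges. Holden \cite{Ho} has adapted the method of
\cite{BF} to handlebody groups. For closed surfaces of genus at least $4$,
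Vladimirov \cite{Vl} has shown that $\sigma_*$ is injective on the subgroup of
the second integral homology of the Torelli group generated by abelian cycles of
separating twists. None of these results is used below.

\section{The Birman-Craggs-Johnson homomorphism}

\subsection{Johnson's formula}

Put $H=H_1(\Sigma_{g,1})$, with intersection form $x\cdot y$ and standard
symplectic basis $a_1,b_1,\dots,a_g,b_g$. Let $\Omega$ be the set of functions
$\omega:H\to\F$ satisfying $\omega(x+y)=\omega(x)+\omega(y)+x\cdot y$. Each
$x\in H$ gives a function $\bar x(\omega)=\omega(x)$ on $\Omega$, and
\begin{equation}\label{bar}
\bar{x+y}=\bar x+\bar y+x\cdot y .
\end{equation}
We call $\bar a_1,\bar b_1,\dots,\bar a_g,\bar b_g$ the \emph{variables}. The
values of $\omega$ on a basis of $H$ can be prescribed freely, so the square-free
monomials in the variables are a basis for the functions $\Omega\to\F$. Those of
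degree at most $k$ span $B_k$.

Suppose that a curve $\gamma$ bounds a subsurface whose homology has symplectic
basis $x_1,y_1,\dots,x_h,y_h$. Johnson's formula \cite[Lemma 12a]{Jo1} for the
twist about $\gamma$ is
\begin{equation}\label{johnson}
\sigma(T_\gamma)=\bar x_1\bar y_1+\dots+\bar x_h\bar y_h .
\end{equation}

\subsection{Boolean polynomials on a subspace}

Every element of $B_1$ is uniquely $\bar x+\epsilon$ with $x\in H$ and
$\epsilon\in\F$. By \eqref{bar}, the map $\pi(\bar x+\epsilon)=x$ is linear, and
its kernel consists of the constants. We give $B_1$ the alternating form
$\langle p,q\rangle=\pi(p)\cdot\pi(q)$. For a subspace $E\subset H$, put
$B_1(E)=\pi^{-1}(E)$, and let $B_2(E)$ be the span of the products of two
elements of $B_1(E)$.

The \emph{rank} of $E$ will mean the rank of the intersection form on $E$.
Passing to a hyperplane deletes one row and one column of a Gram matrix, so it
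lowers the rank by at most $2$.

\begin{lemma}\label{span}
If $E\subset H$ has rank at least $4$, then $B_2(E)$ is spanned by the products
$\bar x\,\bar y$ with $x,y\in E$ and $x\cdot y=1$.
\end{lemma}

\begin{proof}
Let $L$ be the span of these products. Take any $y\in E$ for which
$P_y=\{x\in E:x\cdot y=1\}$ is nonempty. We claim that the $\bar x$ with
$x\in P_y$ span $B_1(E)$. Being the complement of a hyperplane, $P_y$ spans $E$,
so we need only obtain the constant $1$. The hyperplane $E\cap y^\perp$ has rank
at least $2$, so it contains $u,v$ with $u\cdot v=1$. For $x\in P_y$,
\eqref{bar} gives
\[
\bar x+\bar{x+u}+\bar{x+v}+\bar{x+u+v}=u\cdot v=1,
\]
and all four vectors lie in $P_y$. This proves the claim.

It follows that $\bar y\,B_1(E)\subset L$ whenever $P_y$ is nonempty. Fix one
such $y$. For each $x\in P_y$ the set $P_x$ contains $y$, so
$\bar x\,B_1(E)\subset L$. Since these $\bar x$ span $B_1(E)$, we get $L=B_2(E)$.
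\end{proof}

\section{Abelian cycles in $H_2(\K)$}

\subsection{Abelian cycles}

Commuting elements $s,t$ of a group $G$ define a homomorphism $\Z^2\to G$. The
image of the fundamental class of the torus is the \emph{abelian cycle}
$\{s,t\}\in H_2(G)$. The cup product on the torus gives, for
$\phi,\psi\in H^1(G)=\mathrm{Hom}(G,\F)$,
\begin{equation}\label{cup}
(\phi\psi)(\{s,t\})=\phi(s)\psi(t)+\phi(t)\psi(s).
\end{equation}

\paragraph{Homology of $B_2$.}
As $B_2$ is an elementary abelian $2$-group, $H^*(B_2)$ is the polynomial algebra
on the basis $\{m^*\}$ of $H^1(B_2)$ dual to the $d$ monomials $m$. So $H^2(B_2)$
has a basis consisting of the $\binom d2$ products $m^*n^*$ with $m\neq n$ and
the $d$ squares $(m^*)^2$. By \eqref{cup}, the rule $p\wedge q\mapsto\{p,q\}$
identifies $\wedge^2B_2$ with a subspace of $H_2(B_2)$. On this subspace the
squares vanish, and the products $m^*n^*$ form the basis dual to the \emph{basic
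wedges} $m\wedge n=n\wedge m$, $m\ne n$. Define
\[
W=\mathrm{span}\{\sigma_*\{s,t\}=\sigma(s)\wedge\sigma(t)\ :\
s,t\in\K\text{ commute}\}\subset\wedge^2B_2 .
\]

\subsection{Calculations with $\sigma_*$}

For a variable $e$, let $e'$ be the other variable with the same index, so that
$\bar a_i'=\bar b_i$ and $\bar b_i'=\bar a_i$. Two variables $e,f$ satisfy
$\langle e,f\rangle=1$ exactly when $f=e'$, while $1$ is orthogonal to
everything. Let $\E=\E_1\cup\E_2$ be the following set of basic wedges.
\begin{itemize}
\item Consider the unordered pairs $p,q$, possibly equal, taken from the $2g$
variables and the constant $1$, with $\langle p,q\rangle=0$. There are
$\binom{2g+2}{2}-g=2g^2+2g+1$ of them. Order each pair in some way, and put
$\bar a_ip\wedge\bar b_iq$ in $\E_1$, where $i$ is the least index occurring in
neither $p$ nor $q$.
\item $\E_2$ consists of the $2g-2$ wedges $\bar a_1f\wedge\bar b_1f'$, where $f$
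is a variable of index other than $1$.
\end{itemize}
Thus $|\E|\leq 2g^2+4g-1$. Theorem~\ref{main} will be the dual of the following
statement.

\begin{theorem}\label{homology}
For $g\geq4$, the space $\wedge^2B_2$ is spanned by $W$ and $\E$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{orthogonal}
If $p_1,p_2,q_1,q_2\in B_1$ and $\langle p_i,q_j\rangle=0$ for all $i,j$, then
$p_1p_2\wedge q_1q_2\in W$.
\end{lemma}

\begin{proof}
The subspace $F=\{\pi(q_1),\pi(q_2)\}^\perp$ has rank at least $2g-4\geq4$, and
$p_1p_2\in B_2(F)$. By Lemma~\ref{span} and linearity we may replace $p_1p_2$ by
$\bar x\,\bar y$, where $x,y\in F$ and $x\cdot y=1$. Now $q_1q_2\in B_2(E)$,
where $E=\{x,y\}^\perp$ has rank $2g-2$. By Lemma~\ref{span} again we may replace
$q_1q_2$ by $\bar z\,\bar w$, where $z,w\in E$ and $z\cdot w=1$.

The vectors $x,y,z,w$ begin a symplectic basis of $H$. The group $\Mod$ surjects
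onto $\mathrm{Sp}(2g,\F)$, which is generated by transvections, each induced by a
Dehn twist. So some homeomorphism carries the first two standard handles to
disjoint one-holed tori with homology bases $x,y$ and $z,w$. The twists about the
boundaries of these tori commute, and \eqref{johnson} gives
$\bar x\,\bar y\wedge\bar z\,\bar w\in W$.
\end{proof}

Given $p,q\in B_1$, call a variable $e$ \emph{free} for $(p,q)$ if
$\langle e,q\rangle=\langle p,e'\rangle=0$.

\begin{lemma}\label{exchange}
Let $p,q\in B_1$ with $\langle p,q\rangle=0$. If $e$ and $f$ are free for
$(p,q)$, then
\[
ep\wedge e'q\equiv fp\wedge f'q \pmod W .
\]
\end{lemma}

\begin{proof}
We may assume $e\neq f$. Then $\langle e,f'\rangle=\langle f,e'\rangle=0$ and
$\langle e+f,e'+f'\rangle=1+1=0$. So Lemma~\ref{orthogonal} applies to each of
the three terms on the right of
\[
ep\wedge e'q+fp\wedge f'q=(e+f)p\wedge(e'+f')q+ep\wedge f'q+fp\wedge e'q .
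\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homology}]
Let $m\wedge n$ be a basic wedge. A \emph{match} is a variable $e$ occurring in
$m$ such that $e'$ occurs in $n$. We write each monomial as a product of two
factors, using the factor $1$ if its degree is less than two.

\medskip\noindent
\textbf{No match.} Then $m\wedge n\in W$ by Lemma~\ref{orthogonal}.

\medskip\noindent
\textbf{One match.} Write $m=ep$ and $n=e'q$, where each of $p,q$ is a variable
or $1$, and $p\neq e$, $q\neq e'$. These inequalities say that $e$ is free for
$(p,q)$. Also $\langle p,q\rangle=0$, as otherwise $p$ would be a second match.
Interchanging $m$ and $n$ if necessary, we may assume that $p,q$ are ordered as
in the definition of $\E_1$. By Lemma~\ref{exchange}, $m\wedge n$ is congruent
modulo $W$ to an element of $\E_1$.

\medskip\noindent
\textbf{Two matches.} Here $m=ef$ and $n=e'f'$, and $e,f$ have different indices
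because $m\neq n$. If one of these indices is $1$, then $m\wedge n\in\E_2$.
Otherwise put $a=\bar a_1$ and $b=\bar b_1$. The elements $p=f+b$ and $q=f'+a$
are orthogonal, and $e$ and $a$ are both free for $(p,q)$. Hence
\[
e(f+b)\wedge e'(f'+a)\equiv a(f+b)\wedge b(f'+a)\pmod W .
\]
On expanding, one term is $m\wedge n$. Every other nonzero term is a basic wedge
in which $a$ or $b$ occurs. Such a wedge either has at most one match or belongs
to $\E_2$, so it has already been treated.
\end{proof}

\paragraph{Cokernel.}
Since $\wedge^2B_2$ has codimension $d$ in $H_2(B_2)$, the cokernel of
$\sigma_*:H_2(\K)\to H_2(B_2)$ has dimension at most $d+|\E|\leq4g^2+5g$. This
recovers \cite[Proposition 4]{BF}, while the case of no match above is the
containment asserted in \cite[Theorem 3]{BF}.

\section{Cohomology}\label{cohomology}

Define two subspaces of $H^2(B_2)$ by
\[
C=\mathrm{span}\{m^*n^*: m\neq n,\ m\wedge n\notin\E\},\qquad
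S=\mathrm{span}\{(m^*)^2\}.
\]
The explicit subspaces of Theorem~\ref{main} are the images of $C\oplus S$ in
$H^2(\I)$ and in $H^2(\K)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c\in C$ and $\eta\in S$, and suppose that $c+\eta$ pulls back to zero on
$\I$ or on $\K$. In either case it pulls back to zero on $\K$, because $r$ is the
identity on $B_2$. Evaluating on abelian cycles, we see that $c+\eta$ vanishes on
$W$. Squares vanish on $\wedge^2B_2$, so $c$ vanishes on $W$. By definition $c$
also vanishes on $\E$. By Theorem~\ref{homology} it vanishes on every basic
wedge, and so $c=0$.

In particular both maps are injective on $C$, which has dimension
$\binom d2-|\E|$. The subspace $C\oplus S$ has codimension $|\E|$ in $H^2(B_2)$,
so under either map its image has codimension at most $|\E|\leq2g^2+4g-1$ in the
full image. Finally, the dimension of each full image lies between
$\binom d2-|\E|$ and $\binom{d+1}2$, and both numbers are $2g^4+2g^3+O(g^2)$.
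\end{proof}

\paragraph{The squares.}
The proof is complete without knowing which squares survive. For the sake of
having bases of the two subspaces, we settle this too.

\begin{proposition}\label{squares}
The map $(\sigma|_{\K})^*$ vanishes on $S$, whereas $\sigma^*$ is injective on
$C\oplus S$.
\end{proposition}

Thus for $\K$ the products $m^*n^*$ spanning $C$ give a basis of our subspace,
and each of its nonzero elements is detected by an abelian cycle. For $\I$ a
basis is obtained by adding the $d$ squares.

\begin{proof}
Squaring is additive, so $S=\{\phi^2:\phi\in H^1(B_2)\}$. For any group, the
square of a class in $H^1$ is its Bockstein, and hence vanishes exactly when the
class lifts to a homomorphism to $\Z/4$.

The evaluations at points $\omega\in\Omega$ span $H^1(B_2)$. For each $\omega$
there is an embedding of $\Sigma_{g,1}$ in a Heegaard surface of $S^3$ such that
$\sigma(t)(\omega)$ is the Rochlin invariant of the homology sphere obtained by
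regluing via $t$; see \cite{Jo1}. The Casson invariant of this sphere is an
integer lift of its Rochlin invariant, and Morita \cite{Mo1,Mo2} proved that it
is a homomorphism on the group generated by separating twists. So every
$\phi\circ\sigma|_{\K}$ lifts to $\Z$, and the first assertion follows.

Now suppose that $\sigma^*(c+\phi^2)=0$ with $c\in C$. We showed above that
$c=0$, so $\phi\circ r\circ\sigma$ lifts to a homomorphism $\I\to\Z/4$. For
$g\geq3$ and $\gamma$ separating, Johnson proved that $T_\gamma^2\in[\I,\I]$
\cite[Corollary to Lemma 3]{Jo2}. The lift therefore sends $T_\gamma$ into
$2\Z/4\Z$, and so $\phi(\sigma(T_\gamma))=0$. The elements $\sigma(T_\gamma)$
span $B_2$, by Lemma~\ref{span} and \eqref{johnson}. Hence $\phi=0$.
\end{proof}

\end{document}
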